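\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bG}{\mathbf G}
\newcommand{\F}{\mathfrak F}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fT}{\mathfrak T}
\newcommand{\cS}{\mathcal S}
\newcommand{\sD}{\mathscr D}
\newcommand{\sN}{\mathscr N}
\newcommand{\LE}{\mathsf{LE}}
\renewcommand{\Cap}{\operatorname{Cap}}
\newcommand{\diam}{\operatorname{diam}_{\mathrm{int}}}
\newcommand{\bub}{\|P\|_{\mathrm{bub}}}

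\title{A short proof of the mean-field exponents\\
for high-dimensional spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hutchcroft's theorem that the past of a vertex in the
wired uniform spanning forest has intrinsic diameter exponent $1$ and volume
exponent $1/2$ on networks with controlled stationary measure that satisfy a
uniform bubble condition. The original proof uses a stationary dynamics on
forests built from random interlacements. We replace it by a double counting
argument, which shows that on any transient network the $v$-wired forest
contains a path from $v$ of capacity at least $k$ with probability at most
$2\Cap(v)/k$. The only facts about spanning trees that we quote are Wilson's
algorithm and monotonicity under wiring.
\end{abstract}

\section{Introduction}

The \textbf{wired uniform spanning forest} (WUSF) is the infinite-volume limit
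of the uniform spanning tree with wired boundary conditions \cite{Pem91,BLPS}.
On a transient network it comes with an orientation towards infinity, and the
\textbf{past} of a vertex $v$ consists of the vertices whose oriented path to
infinity passes through $v$.

Hutchcroft \cite[Theorems 1.1 and 1.2]{H20} showed that on $\Z^d$ with
$d\geq5$, and on high-dimensional networks in general, the past has the same
tails as a critical branching process: its diameter exceeds $R$ with probability
of order $R^{-1}$, and its volume does so with probability of order $R^{-1/2}$.
His results on spectral dimension, extrinsic diameter and sandpile avalanches
are built on these estimates. The purpose of this paper is to give an elementary
proof of the two tail estimates, in their original generality. We do not revisit
the applications.

\medskip
\noindent\textbf{About the proof.}
The main difficulty is the upper bound on the diameter. As usual, we bound the
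past by the tree of $v$ in the forest in which $v$ is an extra root. In finite
volume, adding an edge from this tree to its complement gives an ordinary wired
spanning tree. If the tree of $v$ has a path from $v$ of capacity at least $k$,
we select the leftmost such path in a random order and add the edge there. The
available edges have total conductance at least $k$ on average, while each
spanning tree is produced at most twice on average. Hence such a path exists
with probability $O(1/k)$. A long path of small capacity has large Green's
function energy, and the bubble diagram bounds the expected energy directly. A
doubling recursion finishes the upper bound, and one second moment estimate
gives both lower bounds.

\subsection{Relation to other work}

\begin{itemize}
\item The proof in \cite{H20} obtains both diameter bounds from the interlacement
Aldous--Broder algorithm of \cite{H18}. It requires the interlacement process, a
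$v$-wired version of that process and of the algorithm, a description of how the
past evolves in interlacement time, and a capacity estimate for loop-erased walk
derived from the range of the underlying walk. None of these is used here.

\item The later work of Michaeli, Nachmias and Shalev \cite{MNS} on finite graphs
and of Hutchcroft and Sousi \cite{HS} on $\Z^4$ uses the same dynamical method.
Arguments based on Wilson's algorithm have given tail estimates for the past up
to polylogarithmic factors on $\Z^d$, $d\geq 5$ \cite{BHJ}, and up to
subpolynomial factors on $\Z^3$ \cite{LLS}. We know of no earlier proof of
Theorem~\ref{thm:transitive} that avoids the dynamics.

\item Several steps are taken from \cite{H20} and reproved below: domination by
the $v$-wired forest (Lemma~\ref{lem:dom}, which goes back to \cite{LMS}), the
moment bounds of Section~\ref{sec:volume} (see also \cite{BJ}), the positivity of
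$q(v)$, and the use of a recursion between scales, which follows Kozma and
Nachmias \cite{KN}.

\item The closest precursor of our capacity inequality is the conductance
martingale of Morris \cite{Morris}, as used by Lyons, Morris and Schramm
\cite{LMS}. It controls the capacity of an explored piece of the tree in the
network from which the examined edges have been deleted. Our inequality concerns
capacity in the original network. The bijection that adds an edge to a
two-component forest is classical; see for example \cite{KKW}. Leftmost lines of
descent are used to prove Kolmogorov's estimate for branching processes in
\cite{LPP,Geiger}.
\end{itemize}

\subsection{Basic definitions}

A \textbf{network} is a countable connected graph $G=(V,E)$ with conductances
$c:E\to(0,\infty)$ such that the total conductance $c(v)$ at each vertex is
finite. Loops, multiple edges and infinite degrees are allowed. An oriented edge
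$e$ has tail $e^-$ and head $e^+$. The random walk $X$ chooses edges in
proportion to their conductances. We write $\bP_v$ for its law when started at
$v$ and $p_n$ for its transition probabilities. The first time and the first
positive time that it visits $A$ are $\tau_A$ and $\tau_A^+$. Set
\[
c_-=\inf_v c(v),\qquad c_+=\sup_v c(v),\qquad \kappa=\frac{c_+}{c_-},\qquad
\beta=\bub=\sum_{n\geq0}(n+1)\sup_{u,v}p_n(u,v).
\]
Following \cite{H20}, we say that $G$ has \textbf{controlled stationary measure}
if $0<c_-\leq c_+<\infty$. Note that $\kappa,\beta\geq1$, and that $G$ is
transient if $\beta<\infty$. The network is \textbf{transitive} if its
conductance-preserving automorphisms act transitively on $V$.

Let $G$ be transient. For $D\subseteq V$ with finite complement, a
\textbf{$D$-rooted forest} is a spanning forest with exactly one vertex of $D$
in each tree, oriented towards $D$. Give such a forest the weight
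$w(f)=\prod_{e\in f}c(e)$, and let $Z_D$ be the total weight. If finite sets
$V_n$ increase to $V$, the measures $w/Z_{V\setminus V_n}$ converge weakly to
the law of the oriented WUSF, which we denote by $\F$. In an oriented forest the
\textbf{future} of $u$ is the maximal oriented path starting at $u$, and the
\textbf{past} of $v$ is the tree spanned by the vertices whose future contains
$v$. We write $\fP(v)$ for the past of $v$ in $\F$, and $\diam$ for the diameter
of a tree in its own graph metric.

\subsection{Intrinsic exponents}

The symbols $\preceq$, $\succeq$ and $\asymp$ hide positive constants that
depend only on $\kappa$ and $\beta$.

\begin{theorem}[Hutchcroft]\label{thm:transitive}
If $G$ is a transitive network with $\bub<\infty$, then for all $v\in V$ and
$R\geq1$,
\[
\P\bigl(\diam(\fP(v))\geq R\bigr)\asymp R^{-1}
\qquad\text{and}\qquad
\P\bigl(|\fP(v)|\geq R\bigr)\asymp R^{-1/2}.
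\]
\end{theorem}

Without transitivity the past of a given vertex can be trivial, so the lower
bounds need a local factor. Let $X$ and $Y$ be independent random walks from
$v$, and let $q(v)$ be the probability that $\{v\}$, $\{X_i:i\geq1\}$ and
$\{Y_i:i\geq1\}$ are pairwise disjoint.

\begin{theorem}\label{thm:general}
If $G$ has controlled stationary measure and $\bub<\infty$, then for all
$v\in V$ and $R\geq1$,
\begin{align*}
q(v)R^{-1}&\preceq\P\bigl(\diam(\fP(v))\geq R\bigr)\preceq R^{-1},\\
q(v)^{3/2}R^{-1/2}&\preceq\P\bigl(|\fP(v)|\geq R\bigr)\preceq R^{-1/2}.
\end{align*}
\end{theorem}

This is \cite[Theorem 1.2]{H20}, with the factor $q(v)^{5/2}$ improved to
$q(v)^{3/2}$.

\subsection{A capacity inequality}

The \textbf{capacity} of a finite set of vertices $A$ is
\[
\Cap(A)=\sum_{x\in A}c(x)\bP_x(\tau_A^+=\infty)
=\sum_{e:\,e^-\in A}c(e)\bP_{e^+}(\tau_A=\infty).
\]
Capacities and hitting times of paths refer to their vertex sets. The
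\textbf{$v$-wired forest} $\F_v$ of J\'arai and Redig \cite{JR} is defined as
$\F$ is, but with root sets $\{v\}\cup(V\setminus V_n)$. Its component
containing $v$ is denoted by $\fT_v$. The new ingredient in our proof is the
following bound, which needs no assumption on the dimension.

\begin{theorem}\label{thm:cap}
If $G$ is a transient network, then for all $v\in V$ and $k>0$,
\[
\P\bigl(\fT_v\text{ contains a finite simple path $\gamma$ from $v$ with }
\Cap(\gamma)\geq k\bigr)\leq\frac{2\Cap(v)}{k}.
\]
\end{theorem}

\section{Background}

All networks from now on are transient.

\subsection{Wilson's algorithm and stochastic domination}

Consider a path that visits each vertex finitely often. Its
\textbf{loop-erasure}, written $\LE$, starts at the same vertex and leaves each
vertex that it reaches by the edge that the path takes after its last visit
there. It stops if there is no such edge.

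For any $A\subseteq V$, \textbf{Wilson's algorithm} builds an oriented spanning
forest $\F_A$ as follows. Begin with the vertex set $A$ and no edges, and
enumerate $V$. From each vertex in turn, run an independent random walk until it
hits the current forest, or forever if it never does, and add its loop-erasure.
We use two standard facts.

\begin{itemize}
\item[(W)] If $D$ has finite complement then $\F_D$ has law $w/Z_D$
\cite{Wilson}. For any $A$, the forests $\F_{A\cup(V\setminus V_n)}$ converge
weakly to $\F_A$, as one sees by using the same walks for every $n$
\cite[proof of Theorem 5.1]{BLPS}. In particular, the law of $\F_A$ does not
depend on the enumeration, and $\F_\emptyset$ and $\F_{\{v\}}$ have the laws of
$\F$ and $\F_v$.

\item[(M)] If $A\subseteq B$ then $\F_A$ stochastically dominates $\F_B$, both
being viewed as sets of unoriented edges. When $A$ has finite complement this is
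the usual consequence of the Feder--Mihail theorem \cite{FM},
\cite[Theorem 4.6]{LP}. The general case follows by taking the limit in (W).
\end{itemize}

For a path $\Gamma$, let $V(\Gamma)$ be its vertex set, and let
$F\setminus\Gamma$ be the forest $F$ with the edges of $\Gamma$ removed.

\begin{lemma}\label{lem:dom}
Let $A\subseteq V$ and $u\in V$, and condition on the future $\Gamma$ of $u$ in
$\F_A$. Then $\F_A\setminus\Gamma$ has the law of $\F_{A\cup V(\Gamma)}$, and for
each $x\in V(\Gamma)$ the component of $x$ in $\F_A\setminus\Gamma$ is
stochastically dominated by $\fT_x$. In particular, the past of $u$ is
stochastically dominated by $\fT_u$.
\end{lemma}

\begin{proof}
For the first claim, put $u$ first in the enumeration. For the second, apply (M)
to $\{x\}\subseteq A\cup V(\Gamma)$. The third is the case $x=u$.
\end{proof}

\subsection{Capacity and the Green's function}

Let $\bG(x,y)=\sum_{n\geq0}p_n(x,y)$. The kernel $g(x,y)=\bG(x,y)/c(y)$ is
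symmetric by reversibility. The classical variational formula for capacity
\cite[Lemma 2.3]{JO} says that $1/\Cap(A)$ is the minimum of
$\sum_{x,y}g(x,y)\mu(x)\mu(y)$ over probability measures $\mu$ on the finite set
$A$. Taking $\mu$ uniform gives
\begin{equation}\label{eq:energy}
|A|^2\leq\Cap(A)\sum_{x,y\in A}g(x,y).
\end{equation}
We also record that, for every $x\in V$,
\begin{equation}\label{eq:bubble}
\sum_{y\in V}\bG(x,y)\bG(y,x)=\sum_{n\geq0}(n+1)p_n(x,x)\leq\beta.
\end{equation}

\section{The capacity of paths in the $v$-wired forest}

This section proves Theorem~\ref{thm:cap}. Fix a finite family $\cS$ of finite
simple paths from $v$, each of capacity at least $k$. Let $D=V\setminus V_n$,
where $V_n$ contains $v$ and all these paths. Let $F=\F_{D\cup\{v\}}$, and let
$T$ be the component of $v$ in $F$. Orientations are ignored when we say that a
forest contains a path.

Give the edges of $G$ independent uniform labels in $[0,1]$, independent of $F$.
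Order $\cS$ lexicographically by the sequence of labels along each path, so that
a path comes before its extensions. For a forest $f$, let $\gamma^*(f)$ be the
first member of $\cS$ contained in $f$, and put $\gamma^*(f)=\emptyset$ if there
is none. We estimate in two ways the expected conductance between the selected
path and the complement of $T$, namely the sum over oriented edges
\[
\Phi=\sum_e c(e)\,\P\bigl(e^-\in\gamma^*(F),\ e^+\notin T\bigr).
\]

\begin{lemma}\label{lem:Philower}
$\Phi\geq k\,\P(F\text{ contains a member of }\cS)$.
\end{lemma}

\begin{lemma}\label{lem:Phiupper}
$\Phi\leq2\sum_{e:\,e^-=v}c(e)\bP_{e^+}(\tau_D<\tau_v)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cap} given the lemmas]
Let $n\to\infty$. The sum in Lemma~\ref{lem:Phiupper} tends to $\Cap(v)$ by
dominated convergence, and the event in Lemma~\ref{lem:Philower} depends on
finitely many edges. Thus $\F_v$ contains a member of $\cS$ with probability at
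most $2\Cap(v)/k$. Now let $\cS$ increase to the countable family of all finite
simple paths from $v$ of capacity at least $k$.
\end{proof}

The first lemma holds because learning that a vertex is joined to $D$ can only
make the competitors of a given path less likely to be present.

\begin{proof}[Proof of Lemma~\ref{lem:Philower}]
We claim that for all $\gamma\in\cS$ and $y\in V$,
\begin{equation}\label{eq:correlation}
\P\bigl(\gamma^*(F)=\gamma,\ y\notin T\bigr)
\geq\P\bigl(\gamma^*(F)=\gamma\bigr)\,\bP_y(\tau_D<\tau_\gamma).
\end{equation}
Condition on the labels and on the event that $F$ contains $\gamma$. This event
says that the future of the last vertex of $\gamma$ is the reversal of $\gamma$,
so by Lemma~\ref{lem:dom} the forest $H=F\setminus\gamma$ now has the law of
$\F_{D\cup V(\gamma)}$. We have $\gamma^*(F)=\gamma$ exactly when $H$ belongs to
the decreasing event
\[
\sD=\{\omega\subseteq E:\ \omega\cup\gamma\text{ contains no member of $\cS$
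that comes before }\gamma\}.
\]
Also, $y\notin T$ exactly when the future $\eta$ of $y$ in $H$ ends in $D$, and
this has probability $\bP_y(\tau_D<\tau_\gamma)$. Condition further on such an
$\eta$. It is disjoint from $T$, so $H\in\sD$ if and only if
$H\setminus\eta\in\sD$. By Lemma~\ref{lem:dom} and (M), the conditional
probability of this is
\[
\P\bigl(\F_{D\cup V(\gamma)\cup V(\eta)}\in\sD\bigr)
\geq\P\bigl(\F_{D\cup V(\gamma)}\in\sD\bigr).
\]
Averaging over $\eta$ and the labels proves \eqref{eq:correlation}.

The walk hits $D$ almost surely, so
$\bP_y(\tau_D<\tau_\gamma)\geq\bP_y(\tau_\gamma=\infty)$. Take $y=e^+$ in
\eqref{eq:correlation}, multiply by $c(e)$, and sum over $e$ with
$e^-\in\gamma$ and then over $\gamma$. This gives
$\Phi\geq\sum_{\gamma\in\cS}\P(\gamma^*(F)=\gamma)\Cap(\gamma)$, and each of
these capacities is at least $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Phiupper}]
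Consider the pairs $(f,e)$ in which $f$ is a $(D\cup\{v\})$-rooted forest and
$e$ is an oriented edge from the tree of $v$ to its complement. Adding $e$ to
$f$ is a bijection onto the pairs $(t,e)$ in which $t$ is a $D$-rooted forest
and $e$ is an edge of the future $\Gamma_t$ of $v$ in $t$. Since
$w(t)=w(f)c(e)$,
\begin{equation}\label{eq:switch}
\Phi=\frac{1}{Z_{D\cup\{v\}}}\sum_t w(t)\sum_{e\in\Gamma_t}
\P\bigl(e^-\in\gamma^*(t\setminus e)\bigr),
\end{equation}
where only the labels are random on the right. Each $t$ occurs in exactly one
pair with $e^-=v$, so the same bijection gives Kirchhoff's formula
\[
\frac{Z_D}{Z_{D\cup\{v\}}}=\sum_{e:\,e^-=v}c(e)\P(e^+\notin T)
=\sum_{e:\,e^-=v}c(e)\bP_{e^+}(\tau_D<\tau_v).
\]
It therefore suffices to show that the inner sum in \eqref{eq:switch} is at most
$2$.

Fix $t$, and let $e_1,\dots,e_m$ be the edges of $\Gamma_t$ in order. A member
of $\cS$ contained in $t$ avoids $D$, so there is a least $i$ for which it does
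not use $e_i$. Call $i$ its \emph{index}. A path of index $i$ begins with
$e_1,\dots,e_{i-1}$. It is contained in $t\setminus e_j$ if and only if
$i\leq j$, and it visits $e_j^-$ if and only if $i\geq j$. Let
$j_1<j_2<\cdots$ be the indices that occur, and for each $r$ choose a path
$\gamma_r$ of index $j_r$ without looking at the labels.

Suppose that $e_j^-\in\gamma^*(t\setminus e_j)$. Then $\gamma^*(t\setminus e_j)$
has index $j$, so $j=j_r$ for some $r$. It comes before each of
$\gamma_1,\dots,\gamma_{r-1}$, since these also lie in $t\setminus e_j$. For
every $s<r$, this forces $\gamma_s$ to have a $j_s$-th edge whose label exceeds
that of $e_{j_s}$. These $r-1$ comparisons involve disjoint pairs of edges, so
they all hold with probability at most $2^{-(r-1)}$. The inner sum in
\eqref{eq:switch} is thus at most $\sum_{r\geq1}2^{-(r-1)}=2$.
\end{proof}

\begin{remark}
The constant $2$ is optimal. On the $3$-regular tree, $\fT_v$ is a branching
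process with $\mathrm{Bin}(3,1/2)$ offspring at the root and
$\mathrm{Bin}(2,1/2)$ offspring elsewhere. By Kolmogorov's estimate it reaches
generation $n$ with probability asymptotic to $6/n$. A path of length $n$ has
capacity $(n+3)/2$, so Theorem~\ref{thm:cap} gives the bound $6/(n+3)$.
\end{remark}

\section{Volume bounds}\label{sec:volume}

For the rest of the paper $G$ has controlled stationary measure and
$\beta<\infty$. This section proves the three moment estimates that we need. Let
$\fB_v(n)$ be the ball of radius $n$ about $v$ in $\fT_v$, and let
$\partial\fP(v,n)$ be the set of vertices at distance exactly $n$ from $v$ in
$\fP(v)$.

\subsection{First moments}

\begin{lemma}\label{lem:ball}
$\E|\fB_v(n)|\leq6\kappa\beta n$ for all $v\in V$ and $n\geq1$.
\end{lemma}

\begin{proof}
Let $\eta$ be a simple path from $u$ to $v$, with vertices
$\eta_0,\dots,\eta_m$ and edges $e_1,\dots,e_m$. A path from $u$ that ends at
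its first visit to $v$ has loop-erasure $\eta$ if and only if it is a
concatenation $\ell_0e_1\ell_1\cdots\ell_{m-1}e_m$ in which each $\ell_i$ is a
closed path at $\eta_i$ avoiding $\eta_0,\dots,\eta_{i-1}$ and $v$. The
decomposition is unique, and the random walk weight of the path is the product
of the weights of its pieces.

Condition the walk from $u$ to hit $v$ with loop-erasure $\eta$. The law of
$\ell_i$ is then its random walk weight divided by a normalizing constant. This
constant is at least $1$, because the closed path of length zero has weight $1$.
Hence $|\ell_i|+1$ has conditional mean at most
$\sum_j(j+1)p_j(\eta_i,\eta_i)\leq\beta$, and $\tau_v$ has conditional mean at
most $\beta m$. If $m\leq n$, then $\tau_v\leq2\beta n$ with conditional
probability at least $1/2$. Starting Wilson's algorithm at $u$ and summing over
$\eta$ of length at most $n$, we get
\[
\P\bigl(u\in\fB_v(n)\bigr)\leq2\bP_u(\tau_v\leq2\beta n)
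\leq2\sum_{0\leq j\leq2\beta n}p_j(u,v)
\leq2\kappa\sum_{0\leq j\leq2\beta n}p_j(v,u).
\]
The sum over $u$ is at most $2\kappa(2\beta n+1)\leq6\kappa\beta n$.
\end{proof}

\begin{lemma}\label{lem:sphere}
$\E|\partial\fP(v,n)|\geq q(v)/\kappa$ for all $v\in V$ and $n\geq1$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be independent walks from $v$, and let $\sN$ be the event
defining $q(v)$. For each $x\neq v$ visited by $X$, let the parent of $x$ be the
vertex from which $X$ first enters $x$. This makes the range of $X$ into a tree
rooted at $v$. Let $L_j$ be the depth of $X_j$ in this tree. Every vertex is
visited finitely often, so the tree is infinite and locally finite. Thus almost
surely $L_j=n$ for some $j$.

The loop-erasure of the reversed path $(X_j,\dots,X_0)$ steps from each vertex
to its parent, and so reaches $v$ in $L_j$ steps. On $\sN$ the same is true of
$(X_j,\dots,X_0,Y_1,Y_2,\dots)$, and this path first visits $v$ at time $j$.
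Reversibility therefore gives
\[
c(v)\,\P(\sN,\ X_j=u,\ L_j=n)\leq c(u)\,\bP_u\bigl(\tau_v=j,\ \LE(X)_n=v\bigr).
\]
Sum over $j$ and $u$. The left side sums to at least $c(v)q(v)$. By Wilson's
algorithm, the right side sums to at most $c_+\E|\partial\fP(v,n)|$.
\end{proof}

\subsection{The second moment}

\begin{lemma}\label{lem:second}
Let $v\in V$ and $n\geq1$, and put $N=\sum_{n<m\leq2n}|\partial\fP(v,m)|$. Then
\[
q(v)n/\kappa\leq\E N<\infty\qquad\text{and}\qquad\E[N^2]\preceq n^2\,\E N.
\]
\end{lemma}

\begin{proof}
The bounds on $\E N$ follow from Lemmas~\ref{lem:sphere}, \ref{lem:dom} and
\ref{lem:ball}. Whether $N$ counts a vertex $u$ is determined by the future
$\Gamma$ of $u$. Suppose that it does. Then every vertex counted by $N$ is
within distance $2n$, in $\F\setminus\Gamma$, of one of the first $2n+1$
vertices of $\Gamma$. By Lemmas~\ref{lem:dom} and \ref{lem:ball},
\[
\E[N\mid\Gamma]\leq(2n+1)\sup_x\E|\fB_x(2n)|\preceq n^2
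\]
on this event. Multiply by its indicator, take expectations and sum over $u$.
\end{proof}

\section{Critical exponents}

We now combine the capacity inequality with the moment bounds.

\subsection{The intrinsic diameter: upper bound}

The \textbf{height} of a rooted tree is the supremum of the distances from its
root. The tree $\fT_v$ and the past of $v$ are rooted at $v$. Let
\[
Q(n)=\sup_{v\in V}\P(\fT_v\text{ has height at least }n).
\]

\begin{proposition}\label{prop:height}
$Q(n)\leq C/n$ for all $n\geq1$, where $C=768\kappa^2\beta^2$.
\end{proposition}

\begin{proof}
Fix $v$ and $n$, and take pasts and futures in $\F_v$. Let $I$ be the sum of
$\bG(x,y)$ over the pairs $(x,y)$ such that
\[
x\in\fB_v(n),\qquad y\text{ is in the past of }x,\qquad
\text{the past of $y$ has height at least }n.
\]
Apply Lemma~\ref{lem:dom} first to the future of $y$, which determines whether
the first two conditions both hold, and then to the future of $x$. This shows
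that $(x,y)$ is counted with probability at most
$\P(x\in\fB_v(n))\,\P(y\in\fT_x)\,Q(n)$. By Wilson's algorithm,
$\P(y\in\fT_x)=\bP_y(\tau_x<\infty)\leq\bG(y,x)$. Hence \eqref{eq:bubble} and
Lemma~\ref{lem:ball} give
\[
\E I\leq Q(n)\sum_x\P\bigl(x\in\fB_v(n)\bigr)\sum_y\bG(x,y)\bG(y,x)
\leq6\kappa\beta^2nQ(n).
\]

Suppose that $\fT_v$ contains a simple path $v=x_0,x_1,\dots,x_{2n}$. Every pair
$(x_i,x_j)$ with $0\leq i\leq j\leq n$ is counted in $I$, so \eqref{eq:energy}
and the symmetry of $g$ yield
\[
n^2\leq\Cap(\{x_0,\dots,x_n\})\cdot\frac{2I}{c_-}.
\]
For any $k>0$, therefore, either the path $x_0,\dots,x_n$ has capacity at least
$k$, or $I\geq c_-n^2/(2k)$. We bound the first possibility by
Theorem~\ref{thm:cap}, using $\Cap(v)\leq c_+$, and the second by Markov's
inequality. The bounds do not depend on $v$, so
\[
Q(2n)\leq\frac{2c_+}{k}+\frac{12\kappa\beta^2k}{c_-n}\,Q(n).
\]
With $k=c_-n/(48\kappa\beta^2)$ this reads
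\[
2nQ(2n)\leq192\kappa^2\beta^2+\tfrac12\,nQ(n).
\]
Since $Q(1)\leq1$, induction gives $nQ(n)\leq384\kappa^2\beta^2$ whenever $n$ is
a power of two. The claim follows because $Q$ is decreasing.
\end{proof}

\subsection{The volume and the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Upper bounds.} By Lemma~\ref{lem:dom} we may replace $\fP(v)$ by $\fT_v$.
The diameter is at most twice the height, so
$\P(\diam(\fT_v)\geq R)\leq Q(\lceil R/2\rceil)\preceq R^{-1}$. For the volume,
take $n=\lceil R^{1/2}\rceil$ in Proposition~\ref{prop:height} and
Lemma~\ref{lem:ball} to get
\[
\P(|\fT_v|\geq R)\leq Q(n)+R^{-1}\E|\fB_v(n)|\preceq R^{-1/2}.
\]

\emph{Lower bounds.} We may assume that $q(v)>0$. The variable $N$ of
Lemma~\ref{lem:second} satisfies
\begin{equation}\label{eq:ratio}
\P(N>0)\geq\frac{(\E N)^2}{\E[N^2]}\succeq\frac{\E N}{n^2}\succeq\frac{q(v)}{n}.
\end{equation}
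If $N>0$ then $\fP(v)$ has height at least $n$, so taking $n=\lceil R\rceil$
proves the diameter bound.

For the volume, take instead $n=\lceil(2C\kappa R/q(v))^{1/2}\rceil$. By
Lemma~\ref{lem:dom} and Proposition~\ref{prop:height},
\[
\E\bigl[N\mathbf 1(N<R)\bigr]\leq R\,\P(N>0)\leq\frac{CR}{n}
\leq\frac{q(v)n}{2\kappa}\leq\frac12\,\E N.
\]
Thus $\E[N\mathbf 1(N\geq R)]\geq\frac12\E N$. Cauchy--Schwarz and
\eqref{eq:ratio} now give
\[
\P\bigl(|\fP(v)|\geq R\bigr)\geq\P(N\geq R)\geq\frac{(\E N)^2}{4\E[N^2]}
\succeq\frac{q(v)}{n}\succeq q(v)^{3/2}R^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
By transitivity $\kappa=1$, each $p_n$ is symmetric, and $q(v)=q$ does not
depend on $v$. It suffices to show that $q\geq1/\beta$. For independent walks
$X$ and $Y$ from $v$,
\[
\sum_{i,j\geq0}\P(X_i=Y_j)=\sum_{i,j\geq0}p_{i+j}(v,v)\leq\beta.
\]
So almost surely there is a lexicographically largest pair $(i,j)$ with
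$X_i=Y_j$. For this pair the sets $\{X_i\}$, $\{X_s:s>i\}$ and $\{Y_s:s>j\}$ are
pairwise disjoint. A union bound over $(i,j)$ and the Markov property give
$1\leq q\sum_{i,j}\P(X_i=Y_j)\leq q\beta$.
\end{proof}

\begin{remark}
The proof also gives the $v$-wired statement \cite[Theorem 7.1]{H20}, that
$\P(\diam(\fT_v)\geq R)\asymp R^{-1}$ and $\P(|\fT_v|\geq R)\asymp R^{-1/2}$
uniformly in $v$. The upper bounds were proved above. For the lower bounds, omit
$Y$ from the proof of Lemma~\ref{lem:sphere} and let $\sN$ be the event that $X$
never returns to $v$, which has probability $1/\bG(v,v)\geq1/\beta$. Each sphere
about $v$ in $\fT_v$ then has expected size at least $1/(\kappa\beta)$, and the
rest of the argument is unchanged.
\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{BJ} M.~T. Barlow and A.~A. J\'arai.
Geometry of uniform spanning forest components in high dimensions.
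\emph{Canad. J. Math.} 71 (2019). arXiv:1602.01505.

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm.
Uniform spanning forests. \emph{Ann. Probab.} 29 (2001), 1--65.

\bibitem{BHJ} S.~Bhupatiraju, J.~Hanson and A.~A. J\'arai.
Inequalities for critical exponents in $d$-dimensional sandpiles.
\emph{Electron. J. Probab.} 22 (2017), no.~85.

\bibitem{FM} T.~Feder and M.~Mihail.
Balanced matroids. \emph{Proc. 24th ACM Symposium on Theory of Computing}
(1992), 26--38.

\bibitem{Geiger} J.~Geiger.
Elementary new proofs of classical limit theorems for Galton--Watson processes.
\emph{J. Appl. Probab.} 36 (1999), 301--309.

\bibitem{H18} T.~Hutchcroft.
Interlacements and the wired uniform spanning forest.
\emph{Ann. Probab.} 46 (2018), 1170--1200.

\bibitem{H20} T.~Hutchcroft.
Universality of high-dimensional spanning forests and sandpiles.
\emph{Probab. Theory Related Fields} 176 (2020), 533--597. arXiv:1804.04120.

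\bibitem{HS} T.~Hutchcroft and P.~Sousi.
Logarithmic corrections to scaling in the four-dimensional uniform spanning tree.
\emph{Comm. Math. Phys.} 401 (2023). arXiv:2010.15830.

\bibitem{JO} N.~C. Jain and S.~Orey.
Some properties of random walk paths.
\emph{J. Math. Anal. Appl.} 43 (1973), 795--815.

\bibitem{JR} A.~A. J\'arai and F.~Redig.
Infinite volume limit of the Abelian sandpile model in dimensions $d\geq3$.
\emph{Probab. Theory Related Fields} 141 (2008), 181--212.

\bibitem{KKW} A.~Kassel, R.~Kenyon and W.~Wu.
Random two-component spanning forests.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015). arXiv:1203.4858.

\bibitem{KN} G.~Kozma and A.~Nachmias.
The Alexander--Orbach conjecture holds in high dimensions.
\emph{Invent. Math.} 178 (2009), 635--654.

\bibitem{LLS} X.~Li, R.~Liu and D.~Shiraishi.
Tail exponents of the three-dimensional uniform spanning tree and Abelian
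sandpile. Preprint (2026). arXiv:2605.19419.

\bibitem{LMS} R.~Lyons, B.~J. Morris and O.~Schramm.
Ends in uniform spanning forests.
\emph{Electron. J. Probab.} 13 (2008), 1702--1725.

\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres.
Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes.
\emph{Ann. Probab.} 23 (1995), 1125--1138.

\bibitem{LP} R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{MNS} P.~Michaeli, A.~Nachmias and M.~Shalev.
The diameter of uniform spanning trees in high dimensions.
\emph{Probab. Theory Related Fields} 179 (2021). arXiv:1911.12319.

\bibitem{Morris} B.~Morris.
The components of the wired spanning forest are recurrent.
\emph{Probab. Theory Related Fields} 125 (2003), 259--265.

\bibitem{Pem91} R.~Pemantle.
Choosing a spanning tree for the integer lattice uniformly.
\emph{Ann. Probab.} 19 (1991), 1559--1574.

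\bibitem{Wilson} D.~B. Wilson.
Generating random spanning trees more quickly than the cover time.
\emph{Proc. 28th ACM Symposium on Theory of Computing} (1996), 296--303.

\end{thebibliography}
}
\end{document}
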